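\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\def\R{\mathbb{R}}
\def\L{\mathcal{L}}
\def\A{\mathcal{A}}
\def\e{\varepsilon}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{defi}[thm]{\bf Definition}

\begin{document}

\title{Spreading speeds for heterogeneous KPP equations:\\
a proof by a single subsolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the spreading theorem of Berestycki and Nadin for
$\partial_t u-a(x)\partial_{xx}u-q(x)\partial_x u=f(x,u)$, where $f$ is of KPP type and the
dependence on $x$ has no particular structure. The theorem places the front between two speeds
$\underline w$ and $\overline w$ defined by generalized principal eigenvalues. Its difficult half,
the convergence to $1$ at all speeds below $\underline w$, was obtained by homogenization towards
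a Hamilton--Jacobi equation. Here it follows, under the same hypotheses, from one comparison with an
explicit compactly supported subsolution. The only tool is the parabolic maximum principle.
\end{abstract}

\noindent {\bf Key-words:} Spreading speeds, Heterogeneous Fisher--KPP equation, Generalized
principal eigenvalues, Subsolutions, Maximum principle.

\smallskip

\noindent {\bf AMS classification.} Primary: 35K57, 35B40. Secondary: 35B50, 35B51.

\section{Introduction}

This note concerns the speed at which the state $1$ invades the state $0$ in the problem
\begin{equation}\label{Cauchy}
\left\{\begin{array}{rcll}
\partial_t u-a(x)\partial_{xx}u-q(x)\partial_x u&=&f(x,u)&\hbox{in }(0,\infty)\times\R,\\
u(0,\cdot)&=&u_0&\hbox{in }\R,
\end{array}\right.
\end{equation}
where $u_0$ has compact support and $f$ is a KPP nonlinearity such as $c(x)u(1-u)$.

For the equation $\partial_tu=\partial_{xx}u+f(u)$, this speed is $2\sqrt{f'(0)}$ \cite{KPP,AW}.
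An exact speed also exists in periodic and in random stationary ergodic media
\cite{GF,Weinberger,BHN}, but it may fail to exist in general \cite{GGN}. Berestycki and Nadin
\cite{BN} treated arbitrary bounded and uniformly continuous coefficients. They defined two speeds
$\underline w\le\overline w$ and proved that $u\to1$ on $[0,wt]$ if $w<\underline w$, while $u\to0$
on $[wt,\infty)$ if $w>\overline w$. They also showed that the two speeds agree in periodic, almost
periodic and random stationary ergodic media.

The bound by $\overline w$ is a direct comparison. The bound by $\underline w$ is proved in
\cite{BN} by the method of \cite{ES,MS}, in several stages. The Krylov--Safonov Harnack inequality
and a spreading result from \cite{BHN} control the functions $\e\ln u(t/\e,x/\e)$. Their lower
half-relaxed limit is shown to be a viscosity supersolution of a Hamilton--Jacobi equation, and is
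estimated by convex duality. A further argument gives a positive lower bound on $u$ along rays, and
two theorems of \cite{BHN} turn it into convergence to $1$. The extensions to several dimensions
\cite{BN2}, to lattice and nonlocal equations \cite{LZ1,LZ2} and to slowly decaying data \cite{LXZ}
rest on the same method.

We replace all these stages by one subsolution. To see its shape, take $a\equiv1$, $q\equiv0$ and
$f'(0)=1$. Let $\chi$ be a bump with values in $[0,1]$ and with simple zeros at the two ends of its
support. Put $g=\ln\chi$, $\xi=x/t$ and $W=\chi(x/t)^t$. Then
$$\frac{\partial_{xx}W+W-\partial_tW}{W}=g'(\xi)^2+\xi g'(\xi)+1-g(\xi)+\frac{g''(\xi)}{t},$$
which is positive for large $t$ whenever the support of $\chi$ lies in $(-2,2)$. In a heterogeneous
medium, the same computation works near a given ray $x=\sigma t$, once $W$ is multiplied by a
test-function $\phi(x)$ adapted to the slope $g'(\sigma)$. Finitely many rays suffice. We raise the
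exponent $g$ slightly near each of them, lower it further away, and take the maximum of the
resulting functions. These changes are exponential in $t$, whereas $\phi=e^{o(t)}$. Hence each
function can realize the maximum only near its own ray, where it is a subsolution.

Several ingredients have earlier sources. The ansatz $e^{tg(x/t)}$ is the self-similar form of the
change of unknown in \cite{ES}, and multiplying it by $\phi$ is the idea of Evans' perturbed test
functions \cite{Evans}, as in \cite{MS,BN}. Gluing by a maximum after a quadratic perturbation is
the bump construction of Perron's method \cite{Ishii}. The closest construction we know is due to
Nadin and Rossi \cite[Section 4]{NR}. To exclude slow transition waves in space-periodic,
time-dependent media, they glue finitely many subsolutions obtained from a finite covering of a range
of decay rates. Expanding plateaus with heights approaching $1$ are used in \cite{Zlatos}. The new
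point here is to glue in the variable $x/t$. At that scale the subexponential test-functions of
\cite{BN} are negligible, and a single function gives both the speed $\underline w$ and the
convergence to $1$.

\section{Statement of the result}

\subsection{Hypotheses}

We work under the assumptions of \cite{BN}. The functions $a$, $q$ and $f(\cdot,s)$ are bounded and
uniformly continuous on $\R$, uniformly in $s\in[0,1]$, and $\inf_\R a>0$. For some
$\gamma\in(0,1)$, the functions $f(x,\cdot)$ are bounded in $\mathcal C^{1+\gamma}([0,1])$ uniformly
in $x$. Writing $c(x):=f_s'(x,0)$, we assume that
\begin{gather}
f(\cdot,0)=f(\cdot,1)=0,\qquad \inf_{x\in\R}f(x,s)>0\quad\hbox{for each }s\in(0,1),\label{hyp-f}\\
f(x,s)\le c(x)s\quad\hbox{in }\R\times[0,1],\label{hyp-KPP}\\
\liminf_{|x|\to\infty}\big(4a(x)c(x)-q(x)^2\big)>0.\label{hyp-pos}
\end{gather}

The datum $u_0$ is measurable, compactly supported, takes values in $[0,1]$, and is not almost
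everywhere zero. The solution $u$ of (\ref{Cauchy}) has the usual properties. For $t>0$, it is
continuous and satisfies $0<u\le1$, and $\partial_tu,\partial_xu,\partial_{xx}u\in L^m_{loc}$ for all
$m<\infty$. Outside the support of $u_0$, it extends continuously to $t=0$ by the value $0$.

\subsection{The generalized principal eigenvalues}

Let $\L\phi:=a\phi''+q\phi'+c\phi$ and, for $p\in\R$,
\begin{equation}\label{Lp}
L_p\phi:=e^{-px}\L(e^{px}\phi)=a\phi''+(2ap+q)\phi'+(ap^2+qp+c)\phi.
\end{equation}

\begin{defi}[\cite{BN}]
For $R\in\R$, let $\A_R$ consist of the positive functions
$\phi\in\mathcal C^1([R,\infty))\cap\mathcal C^2((R,\infty))$ such that $\phi'/\phi$ is bounded and
$\ln\phi(x)=o(x)$ as $x\to+\infty$. Set
\begin{align*}
\underline{\lambda_1}\big(L_p,(R,\infty)\big)&:=\sup\{\lambda:\ L_p\phi\ge\lambda\phi
\hbox{ in }(R,\infty)\hbox{ for some }\phi\in\A_R\},\\
\overline{\lambda_1}\big(L_p,(R,\infty)\big)&:=\inf\{\lambda:\ L_p\phi\le\lambda\phi
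\hbox{ in }(R,\infty)\hbox{ for some }\phi\in\A_R\}.
\end{align*}
\end{defi}

Test-functions can be restricted to smaller half-lines, so both quantities are monotone in $R$. Their
limits as $R\to+\infty$ are denoted by $\underline H(p)$ and $\overline H(p)$ respectively.

\subsection{The spreading theorem}

The two speeds are
$$\underline w:=\inf_{p>0}\frac{\underline H(-p)}{p}\qquad\hbox{and}\qquad
\overline w:=\inf_{p>0}\frac{\overline H(-p)}{p}.$$
It is shown in \cite{BN} that these infima are attained, but we shall not need this.

\begin{thm}[Berestycki and Nadin \cite{BN}]\label{main}
Under the above hypotheses, the solution $u$ of (\ref{Cauchy}) satisfies:
\begin{enumerate}
\item $\sup_{x\ge wt}|u(t,x)|\to0$ as $t\to+\infty$, if $w>\overline w$;
\item $\sup_{0\le x\le wt}|u(t,x)-1|\to0$ as $t\to+\infty$, if $0\le w<\underline w$.
\end{enumerate}
\end{thm}

Our proof uses nothing about $\underline H$ and $\overline H$ beyond their definitions. The
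inequalities $0<\underline w\le\overline w$ come out of it as well.

\section{Properties of the coefficients and of the operator}

We first record three consequences of the hypotheses.

\begin{lem}\label{lem-coef}
i) As $s\to0^+$, $f(x,s)/s\to c(x)$ uniformly in $x\in\R$.

ii) For each $\theta\in(0,1)$ there is $\mu>0$ such that $f(x,s)\ge\mu s$ in $\R\times[0,\theta]$.

iii) There are $\beta>0$ and $R_0>0$ such that
$$a(x)p^2+q(x)p+c(x)\ge2\beta(1+p^2)\quad\hbox{for all }|x|\ge R_0\hbox{ and }p\in\R.$$
\end{lem}

\noindent{\bf Proof.} Part i) follows from the uniform $\mathcal C^{1+\gamma}$ bound. Since
$c\ge2f(\cdot,1/2)$, we have $\inf_\R c>0$, so i) gives the bound in ii) for small $s$. For the other
values of $s$, note that $s\mapsto\inf_xf(x,s)$ is Lipschitz and positive on $(0,1)$.
For large $|x|$, the matrix $\left(\begin{smallmatrix}a&q/2\\q/2&c\end{smallmatrix}\right)$ has a
positive bounded trace and, by (\ref{hyp-pos}), a determinant bounded below by a positive constant.
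Its smaller eigenvalue is at least the determinant divided by the trace, which gives iii).
\hfill$\Box$

\bigskip

Next, let $\phi>0$ and $h$ be of class $\mathcal C^2$, and let $V(t,x)=\phi(x)e^{th(\xi)}$, where from
now on $\xi:=x/t$. Then $\partial_tV=(h-\xi h')V$ and $\partial_xV=(\phi'+h'\phi)e^{th}$. One more
differentiation gives
\begin{equation}\label{identity}
\frac{\L V-\partial_tV}{V}=\frac{L_{h'(\xi)}\phi(x)}{\phi(x)}+\xi h'(\xi)-h(\xi)+\frac{a(x)h''(\xi)}{t},
\end{equation}
where $L_{h'(\xi)}\phi(x)$ is the right-hand side of (\ref{Lp}) evaluated at $x$ with $p=h'(\xi)$.

Finally, we recall the maximum principle in the two forms that we use (see \cite{PW}, and
\cite{Lieberman} for strong solutions). Let $k$ be bounded, let $z$ be continuous with
$\partial_tz,\partial_xz,\partial_{xx}z\in L^m_{loc}$ for all $m<\infty$, and suppose that
$\partial_tz\ge a\partial_{xx}z+q\partial_xz+kz$ almost everywhere in the domain considered.
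\begin{itemize}
\item {\em Weak form.} If $z$ is continuous and bounded below on $[0,\infty)\times[R,\infty)$, and
$z\ge0$ for $t=0$ and for $x=R$, then $z\ge0$ on this set.
\item {\em Strong form.} If $z\ge0$ on a rectangle $(t_0,t_1]\times(x_1-\eta,x_1+\eta)$ and
$z(t_1,x_1)=0$, then $z\equiv0$ on this rectangle.
\end{itemize}

\section{Proof of the spreading property}

\subsection{The convergence for $w>\overline w$}\label{sec-upper}

This part is essentially the argument of \cite{BN}. Let $w>\max\{\overline w,0\}$; we check at the end
of the proof that $\overline w>0$. By the definition of $\overline w$, there are $p>0$,
$\lambda\in(0,pw)$, $R\in\R$ and $\phi\in\A_R$ with $L_{-p}\phi\le\lambda\phi$ in $(R,\infty)$. We may
increase $R$ so that it lies to the right of the support of $u_0$, and normalize $\phi(R)=e^{pR}$.

The function $z:=\phi(x)e^{\lambda t-px}-u$ is bounded below, and is nonnegative for $t=0$ and for
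$x=R$. By (\ref{hyp-KPP}), it satisfies $\partial_tz\ge\L z$ for $x>R$. Hence $z\ge0$ there, and for
large $t$,
$$\sup_{x\ge wt}u(t,x)\le\sup_{x\ge wt}\phi(x)e^{-(p-\lambda/w)x}.$$
The right-hand side tends to $0$ because $\ln\phi(x)=o(x)$.

\subsection{The profile}

We now fix $w\in[0,\underline w)$ and $\theta\in(0,1)$, and take $\mu,\beta,R_0$ from Lemma
\ref{lem-coef}. Choose $\rho\in(0,2\beta]$ with $w+\rho<\underline w$, and define on
$J:=(-\rho,w+\rho)$
$$\chi(\xi):=1-\rho^{-3}\,{\rm dist}\big(\xi,[0,w]\big)^3,\qquad g:=\ln\chi.$$
Thus $g\le0$ is of class $\mathcal C^2$, $g=0$ on $[0,w]$, $g'<0$ on $(w,w+\rho)$, and $|g'|\to\infty$
at both ends of $J$. The quotient $g''/(1+g'^2)=(\chi\chi''-\chi'^2)/(\chi^2+\chi'^2)$ extends
continuously to $\overline J$, so
\begin{equation}\label{g2}
|g''|\le C(1+g'^2)\quad\hbox{in }J.
\end{equation}
Let $P:=[-\e,w+\e]$ and $K:=[w+\e,w+\rho-\e]$, with $\e\in(0,\rho/2)$ so small that
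\begin{equation}\label{zones}
(\|q\|_\infty+|\xi|)\,|g'|\le\frac\mu2\ \hbox{ in }P,\qquad
|\xi g'|\le\beta(1+g'^2)\ \hbox{ in }J\setminus(P\cup K).
\end{equation}
The first inequality holds for small $\e$ because $g'=0$ on $[0,w]$. The second holds to the left of
$P$ because $|\xi|\le2\beta$ there, and to the right of $K$ because $|g'|$ is large there.
Nonconstant test-functions will be needed only to cross the compact interval $K$.

\subsection{The subsolution}\label{sec-sub}

Let $\sigma\in K$ and $p:=g'(\sigma)<0$. Since $\underline H(p)\ge\underline w|p|>\sigma|p|$, there are
$\delta>0$, $R\in\R$ and $\phi\in\A_R$ such that $L_p\phi/\phi+\sigma p\ge2\delta$ in $(R,\infty)$. As
$\phi'/\phi$ is bounded, (\ref{Lp}) shows that $L_p\phi/\phi$ depends continuously on $p$, uniformly in
$x>R$. For $r>0$, put
$$h(\xi):=g(\xi)+2r^2-(\xi-\sigma)^2\quad\hbox{on }I:=[\sigma-2r,\sigma+2r].$$
As $r\to0$, the triple $(\xi,h'(\xi),h(\xi))$ tends to $(\sigma,p,g(\sigma))$ uniformly on $I$, and
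$g(\sigma)<0$. We can therefore fix $r$ such that $I\subset(w,w+\rho)$ and
\begin{equation}\label{local}
h(\xi)<0,\qquad \frac{L_{h'(\xi)}\phi(x)}{\phi(x)}+\xi h'(\xi)\ge\delta
\qquad\hbox{for all }\xi\in I,\ x>R.
\end{equation}

Finitely many of the intervals $(\sigma-r,\sigma+r)$ cover $K$. We index them, and the corresponding
$\delta,R,\phi,h,I$, by $j=1,\dots,n$. We also set $\phi_0:=1$, $h_0:=g$ and $I_0:=J$. For large $t$,
define
\begin{gather*}
W_j(t,x):=\phi_j(x)e^{th_j(\xi)}\quad\hbox{if }\xi\in I_j,\\
W(t,x):=\max\{W_j(t,x):\ 0\le j\le n,\ \xi\in I_j\}\quad\hbox{if }\xi\in J,
\end{gather*}
and $W:=0$ if $\xi\in\partial J$. An index that realizes the maximum is called {\em active} at $(t,x)$.

For $j\ge1$, the interval $I_j$ is a compact subset of $(0,\infty)$. Hence, uniformly for $\xi\in I_j$
as $t\to+\infty$, we have $x>R_j$ and $\ln\phi_j(x)=o(t)$. It follows that
\begin{equation}\label{small}
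\sup_{\xi\in I_j}W_j\to0\qquad\hbox{and}\qquad
\frac1t\ln\frac{W_j}{W_0}=2r_j^2-(\xi-\sigma_j)^2+o(1).
\end{equation}
So, for large $t$, we have $W_j<W_0$ at the endpoints of $I_j$ and $W_j>W_0$ where
$|\xi-\sigma_j|\le r_j$. Thus the following properties hold for all large $t$.
\begin{itemize}
\item[(a)] If $j$ is active, then $\xi$ is interior to $I_j$. If $0$ is active, then $\xi\notin K$.
\item[(b)] The function $W$ is continuous in $(t,x)$ for $\xi\in\overline J$. Indeed, no $W_j$ with
$j\ge1$ contributes near the endpoints of $I_j$, and $W=\chi(\xi)^t$ near $\partial J$.
\item[(c)] We have $0<W\le1$ for $\xi\in J$, and $W=1$ for $\xi\in[0,w]$.
\end{itemize}

\begin{prop}\label{prop-sub}
There are $T>0$ and $\nu>0$ such that (a), (b), (c) hold for $t\ge T$ and
$$Q:=\frac{a\partial_{xx}W_j+q\partial_xW_j-\partial_tW_j}{W_j}+\frac{f(x,\kappa W_j)}{\kappa W_j}\ge\nu$$
whenever $t\ge T$, $\xi\in J$, $\kappa\in(0,\theta]$ and $j$ is active at $(t,x)$.
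\end{prop}

\noindent{\bf Proof.} By (\ref{identity}) and $h_j\le0$,
$$Q\ge\frac{L_{h_j'}\phi_j}{\phi_j}+\xi h_j'+\frac{a h_j''}{t}
+\Big[\frac{f(x,\kappa W_j)}{\kappa W_j}-c(x)\Big].$$
By (a), there are three cases. In each, $o(1)$ refers to $t\to+\infty$ and is uniform in $x$ and $\kappa$.

\smallskip

\noindent{\bf First case: $j\ge1$.} The bracket is $o(1)$ by (\ref{small}) and Lemma \ref{lem-coef} i).
As $h_j''$ is bounded on $I_j$, (\ref{local}) gives $Q\ge\delta_j-o(1)$.

\smallskip

\noindent{\bf Second case: $j=0$ and $\xi\in P$.} Here $L_{g'}\phi_0/\phi_0=ag'^2+qg'+c$, and $g''$ is
bounded on $P$. By Lemma \ref{lem-coef} ii) and (\ref{zones}),
$$Q\ge(q+\xi)g'+\mu-o(1)\ge\mu/2-o(1).$$

\noindent{\bf Third case: $j=0$ and $\xi\in J\setminus(P\cup K)$.} Here $W_0\le(1-\e^3/\rho^3)^t$, so the
bracket is again $o(1)$. Moreover $|x|\ge\e t\ge R_0$ for large $t$. Lemma \ref{lem-coef} iii),
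(\ref{zones}) and (\ref{g2}) give
$$Q\ge\Big(2\beta-\beta-\frac{C\|a\|_\infty}{t}\Big)(1+g'^2)-o(1)\ge\beta-o(1).$$

It remains to take $\nu:=\frac12\min\{\delta_1,\dots,\delta_n,\mu/2,\beta\}$ and $T$ large.
\hfill$\Box$

\subsection{Conclusion of the proof}

\noindent{\bf Proof of Part 2 of Theorem \ref{main}.} Let
$$\kappa(t):=\frac{\theta}{1+Ae^{-\nu t}},$$
where $A>0$ is so large that $\kappa(T)<u(T,x)$ for all $x$ in the compact interval $T\overline J$. Note
that $0<\kappa<\theta$ and $\kappa'<\nu\kappa$. We claim that
\begin{equation}\label{claim}
\kappa(t)W(t,x)<u(t,x)\quad\hbox{for all }t\ge T\hbox{ and }x\in t\overline J.
\end{equation}
This is true at $t=T$ by (c). If it fails later, then by (b) there is a first time $t_1>T$ at which
$\kappa W=u$ at some point $x_1$. Since $u>0$, we have $x_1/t_1\in J$. Let $j$ be active at $(t_1,x_1)$
and set $v:=\kappa W_j$. By (a), $v$ is defined and of class $\mathcal C^{1,2}$ near $(t_1,x_1)$. At this
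point, Proposition \ref{prop-sub} gives
$$a\partial_{xx}v+q\partial_xv+f(x,v)-\partial_tv=(Q-\kappa'/\kappa)\,v>0.$$
By continuity, the left-hand side stays positive on a small rectangle
$(t_0,t_1]\times(x_1-\eta,x_1+\eta)$. On this rectangle, $z:=u-v\ge u-\kappa W\ge0$ and
$$\partial_tz-a\partial_{xx}z-q\partial_xz\ge f(x,u)-f(x,v)\ge-\|f_s'\|_\infty\,z.$$
As $z(t_1,x_1)=0$, the strong maximum principle forces $z\equiv0$ on the rectangle. But $z>0$ for
$t<t_1$ by the choice of $t_1$. This contradiction proves (\ref{claim}).

Since $W=1$ for $0\le x\le wt$, we obtain
$$\liminf_{t\to+\infty}\ \min_{0\le x\le wt}u(t,x)\ge\lim_{t\to+\infty}\kappa(t)=\theta.$$
As $\theta<1$ is arbitrary and $u\le1$, Part 2 follows. \hfill$\Box$

\bigskip

\noindent{\bf End of the proof of Part 1.} The test-function $\phi\equiv1$ and Lemma \ref{lem-coef} iii)
give $\underline H(-p)\ge2\beta(1+p^2)\ge4\beta p$, so $\underline w>0$. No $w$ can satisfy
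$\max\{\overline w,0\}<w<\underline w$, for $u(t,wt)$ would then tend both to $0$ and to $1$. Therefore
$\overline w\ge\underline w>0$, and Section \ref{sec-upper} covers every $w>\overline w$. \hfill$\Box$

\end{document}
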